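\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\rm U}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\ord}{{\rm ord}\,}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\qin}{q^{-1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf Automorphism groups of orthogonal twisted quantum algebras
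and of their Poisson limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all automorphisms of the twisted quantized enveloping algebra
$\U'_q(\oa_N)$, for every $N\geqslant 3$ and transcendental $q$, and all
automorphisms of its classical limit, the Poisson algebra of polynomial
functions on Stokes matrices. In both cases an automorphism is, in a unique
way, the product of a change of signs and a braid transformation, and the only
braids acting trivially are the central ones. Thus both groups are isomorphic
to $\ZZ_2^{N-1}\rtimes\big(B_N/Z(B_N)\big)$.
\end{abstract}

\section{Introduction}

The algebra $\U'_q(\oa_3)$ has three generators and three relations,
\[
qxy-yx=(q-\qin)z,\qquad qyz-zy=(q-\qin)x,\qquad qzx-xz=(q-\qin)y.
\]
One can permute the generators cyclically or change the signs of two of them.
There is also an automorphism of infinite order,
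\[
x\mapsto -x,\qquad y\mapsto \qin z-yx,\qquad z\mapsto y.
\]
At $q=1$ these maps preserve the Markov polynomial $x^2+y^2+z^2-xyz$.
The automorphisms of cubic surfaces of this type were described by
El-Huti~\cite{eh}, and his theorem suggests that the maps above should
generate all the symmetries.

The algebras $\U'_q(\oa_N)$ for general $N$ go back to Gavrilik and
Klimyk~\cite{gk}, Nelson and Regge~\cite{nr} and Noumi~\cite{no}. Their
classical limit is a Poisson algebra $\Pc_N$ of polynomials in the entries of
a unitriangular matrix; see also Ugaglia~\cite{ug}. The braid group $B_N$ acts
on $\Pc_N$, as shown by Dubrovin~\cite{du} and Bondal~\cite{bo}. The main
theorem of Molev and Ragoucy~\cite{mr} lifts this action to $\U'_q(\oa_N)$;
an equivalent action was given by Chekhov~\cite{ch}. Braid group actions for
other quantum symmetric pairs were then constructed by Kolb and
Pellegrini~\cite{kp} and by Wang and Zhang~\cite{wz}. Chekhov and
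Shapiro~\cite{cs} and Song~\cite{so} expressed the action on $\Pc_N$ and
$\U'_q(\oa_N)$ through cluster mutations.

These works construct automorphisms, and leave open whether there are others.
Results of the converse kind are known for the $SL_2$-character varieties of
surfaces, due to March\'e and Simon~\cite{ms} and Kim~\cite{ki}. Such varieties
are closely related to $\Pc_3$ and $\Pc_4$, but for $N\geqslant 5$ they account
only for proper subvarieties of the space of Stokes matrices, of dimension
linear in $N$; see \cite{cs,fw}.

In this paper we prove that, up to changes of signs, the braid transformations
are the only automorphisms. More precisely, for all $N\geqslant 3$,
\[
\Aut\U'_q(\oa_N)\ \cong\ \Aut\Pc_N\ \cong\
\ZZ_2^{N-1}\rtimes\big(B_N/Z(B_N)\big),
\]
where $Z(B_N)$ is the center; see Theorems~\ref{thm:faith}, \ref{thm:pois}
and \ref{thm:quant}. The parameter $q$ may be a formal variable, as in
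\cite{mr}, or any transcendental element of a field of characteristic zero.
Algebraic values of $q$ are not treated. Apart from the Poisson case $N=3$,
which is essentially classical, we are not aware of an earlier determination
of these groups.

We deal with $\Pc_N$ first. Its automorphisms preserve the Pl\"ucker ideal,
and a descent in the manner of Markov and Nielsen determines their action on
the quotient. We then deform the degree function in the directions transversal
to the Pl\"ucker variety. One of the Casimir elements defines an anisotropic
quadratic form in these directions, and this prevents the degree of an
automorphism from growing. The use of valuations for such questions is familiar
from \cite{ms}. To pass to $\U'_q(\oa_N)$ we show that an automorphism has no
pole at $q=1$, by combining a form of the cluster coordinates of \cite{cs,so}
with a theorem of Duistermaat and van der Kallen~\cite{dk}. The last step is a
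rigidity argument in the spirit of Yakimov~\cite{ya} and Levitt and
Yakimov~\cite{ly}.

\section{Braid group action}

We first fix the notation. Let $N\geqslant 3$, let $\FF$ be a field of
characteristic zero and let $q\in\FF$ be transcendental over $\QQ$. Indices are
read modulo $N$ and viewed as the vertices of an $N$-gon. A {\it chord\/} is an
unordered pair of distinct vertices. Distinct vertices are {\it in cyclic
order\/} if they are met in that order on going once around the polygon in the
direction of increasing indices.

The $\FF$-algebra $\U'_q(\oa_N)$ has one generator $s_{ij}=s_{ji}$ for each
chord. The defining relations of \cite{nr}, recalled in \cite[Section~2]{mr},
can be written as
\begin{equation}\label{rel}
\begin{aligned}
q\,s_{ij}s_{ik}-s_{ik}s_{ij}&=(q-\qin)\,s_{jk},\\
s_{ij}s_{kl}-s_{kl}s_{ij}&=0,\\
s_{ik}s_{jl}-s_{jl}s_{ik}&=(q-\qin)(s_{ij}s_{kl}-s_{il}s_{jk}),
\end{aligned}
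\end{equation}
where $i,j,k$, respectively $i,j,k,l$, are in cyclic order. The ordered
monomials $s^m$ in the generators form a basis \cite{ik}. Let $x$ and $z$ be
the generators attached to two chords with exactly one common vertex.
Eliminating the third side of the triangle from \eqref{rel} gives
\begin{equation}\label{serre}
[x,[x,z]]=(1-q)^2\big(\qin xzx-q^{-3}(1+q)^2z\big).
\end{equation}

The Poisson algebra $\Pc_N$ is the algebra of complex polynomials in the
variables $a_{ij}=a_{ji}$, with the bracket obtained from $[\,,\,]/(1-q)$ at
$q=1$:
\begin{equation}\label{br}
\begin{gathered}
\{a_{ij},a_{ik}\}=a_{ij}a_{ik}-2a_{jk},\qquad \{a_{ij},a_{kl}\}=0,\\
\{a_{ik},a_{jl}\}=2(a_{il}a_{jk}-a_{ij}a_{kl}).
\end{gathered}
\end{equation}
Automorphisms of $\Pc_N$ are always required to preserve the bracket. The
elements $a_{12},a_{23},\dots,a_{N-1,N}$ generate $\Pc_N$ as a Poisson algebra.
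Relation \eqref{serre} becomes
\begin{equation}\label{pserre}
\{x,\{x,z\}\}=(x^2-4)z.
\end{equation}
For $x=a_{i,i+1}$ and $k\ne i,i+1$ we have
\begin{equation}\label{side}
\{x,a_{ik}\}=xa_{ik}-2a_{i+1,k},\qquad
\{x,a_{i+1,k}\}=2a_{ik}-xa_{i+1,k},
\end{equation}
and $x$ has zero bracket with the other variables.

Let $\Lambda$ be the free abelian group on the set of chords. We define a
skew-symmetric form $\omega$ on $\Lambda$ by $\omega(ij,ik)=1$ for $i,j,k$ in
cyclic order, and $\omega(\al,\al')=0$ for chords with no common vertex. Let
$A$ be the lower unitriangular matrix with the entries $a_{ij}$, $i>j$, and put
\[
H=A^t-A,\qquad Q=A^t+A.
\]
We write $\m$ for the ideal of the origin, generated by all $a_{ij}$.

By \cite[Theorem~2.1 and Corollary~2.2]{mr}, the standard generators
$\be_1,\dots,\be_{N-1}$ of $B_N$ act by automorphisms of $\U'_q(\oa_N)$ as
follows: $s_{i,i+1}\mapsto -s_{i,i+1}$,
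\begin{equation}\label{braid}
s_{i+1,k}\mapsto s_{ik},\qquad
s_{ik}\mapsto
\begin{cases} q\,s_{i+1,k}-q\,s_{i,i+1}s_{ik}&\text{if } 1\leqslant k<i,\\
\qin s_{i+1,k}-s_{ik}s_{i,i+1}&\text{if } i+1<k\leqslant N,
\end{cases}
\end{equation}
and the other generators are fixed. The same formulas with $q=1$ give the
action on $\Pc_N$. The group $E=\{\pm1\}^N/\{\pm1\}\cong\ZZ_2^{N-1}$ acts on
both algebras by the {\it sign changes\/} $s_{ij}\mapsto\ve_i\ve_js_{ij}$ and
$a_{ij}\mapsto\ve_i\ve_ja_{ij}$. It is normalized by $B_N$, which permutes the
$\ve_i$. Let $\Gamma_N$ be the subgroup of $\Aut\Pc_N$ generated by $E$ and
the $\be_i$.

\begin{thm}\label{thm:faith}
The kernel of the action of $B_N$ on $\Pc_N$ is $Z(B_N)$, and
$\Gamma_N=E\rtimes\big(B_N/Z(B_N)\big)$.
\end{thm}

\begin{proof}
Recall Artin's faithful action of $B_N$ on the free group on $x_1,\dots,x_N$;
see e.g.\ \cite{bi}. The generator $\be_i$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$
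and $x_{i+1}$ to $x_i$, and fixes the other $x_k$. Every braid fixes
$x_1\cdots x_N$, and $Z(B_N)$ consists of the conjugations by the powers of
this element.

Regard $H$ as a skew form on the free $\Pc_N$-module with basis
$e_1,\dots,e_N$. Let $x_i$ act on this module by the transvection
$f\mapsto f-H(e_i,f)e_i$, which preserves $H$ and fixes $e_i$. For a braid
$\be$ write $\be(x_i)=g_ix_{\pi(i)}g_i^{-1}$ with $\pi\in\Sym_N$, and put
$e^\be_i=g_ie_{\pi(i)}$. On passing from $\be$ to $\be\be_i$, the pair
$(e^\be_i,e^\be_{i+1})$ is replaced by
$\big(e^\be_{i+1}-H(e^\be_i,e^\be_{i+1})e^\be_i,\ e^\be_i\big)$. Comparing with
\eqref{braid} at $q=1$, we get by induction
\begin{equation}\label{gram}
\be(a_{ij})=H(e^\be_i,e^\be_j),\qquad 1\leqslant i<j\leqslant N.
\end{equation}
In particular $Z(B_N)$ acts trivially, as was observed in \cite{du}. Also,
$\be(H_{ij})\equiv H_{\pi(i)\pi(j)}$ modulo $\m^2$. So if $\be$ acts as a sign
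change, then $\pi=1$ and this sign change is trivial.

Suppose that $\be$ acts trivially. Then $H(e_i,g_i^{-1}g_je_j)=a_{ij}$ for
$i<j$. Write
$g_i^{-1}g_j=x_i^{n}x_{k_1}^{n_1}\cdots x_{k_r}^{n_r}x_j^{n'}$, where
$n_1\cdots n_r\ne0$ and consecutive terms of $i,k_1,\dots,k_r,j$ are distinct.
The top degree term of $H(e_i,g_i^{-1}g_je_j)$ is
$\pm n_1\cdots n_r\,a_{ik_1}a_{k_1k_2}\cdots a_{k_rj}$. Hence $r=0$, that is,
$g_i^{-1}g_j\in\langle x_i\rangle\langle x_j\rangle$. Since $g_i$ may be
multiplied on the right by powers of $x_i$, we can assume $g_1=g_2=g$. For
$k\geqslant3$ the element $g^{-1}g_k$ then lies in
$\langle x_1\rangle\langle x_k\rangle\cap\langle x_2\rangle\langle x_k\rangle
=\langle x_k\rangle$. Thus $\be$ is the conjugation by $g$. As $g$ commutes
with the primitive element $x_1\cdots x_N$, it is a power of that element, and
$\be\in Z(B_N)$.
\end{proof}

We shall need \eqref{gram} for $\be=\be_1\cdots\be_{p-1}$, where
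$2\leqslant p\leqslant N$. In this case
\begin{equation}\label{fold}
(e^\be_1,\dots,e^\be_N)=(x_1e_2,\dots,x_1e_p,\,e_1,\,e_{p+1},\dots,e_N).
\end{equation}
Taking $p=N$, we see that $\Gamma_N$ contains the {\it rotation\/}
$a_{ij}\mapsto a_{i+1,j+1}$.

\section{Automorphisms of the Poisson algebra $\Pc_N$}

The coefficients of $\det(A+\lambda A^t)$ are Casimir elements of $\Pc_N$, and
so is
\begin{equation}\label{cas}
c=\sum_{r=2}^N(-1)^r\sum_{1\leqslant i_1<\dots<i_r\leqslant N}
a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ri_1};
\end{equation}
see \cite{bo} and \cite[Theorems~3.1, 3.3 and Example~3.4]{mr}. For
$N\geqslant4$ let $C$ be the coefficient of $\mu^{N-4}$ in $\det(\mu Q+H)$. It
is a linear combination of the coefficients of $\det(A+\lambda A^t)$.

Let $I$ be the ideal generated by the $4\times4$ Pfaffians of $H$,
\[
\Pf_{ijkl}=a_{ij}a_{kl}-a_{ik}a_{jl}+a_{il}a_{jk},\qquad
i,j,k,l\ \text{ in cyclic order};
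\]
for $N=3$ it is zero. By \eqref{side}, the derivation $\{a_{i,i+1},\cdot\}$ has
the form $H\mapsto XH+HX^t$, where $X$ consists of one traceless $2\times2$
block. So it preserves $I$, and therefore $I$ is a Poisson ideal. The quotient
$R=\Pc_N/I$ is the Pl\"ucker ring. It is a graded domain of dimension $2N-3$,
which embeds in a polynomial ring by $a_{ij}\mapsto u_iv_j-u_jv_i$ for $i<j$.

\begin{thm}\label{thm:pois}
For all $N\geqslant 3$ we have $\Aut\Pc_N=\Gamma_N$.
\end{thm}

The proof occupies the rest of this section. By \eqref{br}, the space
$\g=\m/\m^2$ is a Lie algebra isomorphic to $\oa_N$, with $H_{ij}$ corresponding
to $2(E_{ij}-E_{ji})$. An automorphism fixing the origin induces an
automorphism of $\g$, its {\it linear part}. Let $\Aut'$ be the group of
automorphisms which fix the origin and whose linear part is the conjugation by
an element of $O_N(\CC)$. The linear parts of the elements of $\Gamma_N$ are
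the conjugations by signed permutation matrices, so $\Gamma_N\subset\Aut'$.

\begin{lem}\label{lem:formal}
Every $\phi\in\Aut'$ preserves $I$ and fixes $c$ and $\det(A+\lambda A^t)$.
If its linear part is inner, then $\phi$ fixes all Casimir elements.
\end{lem}

\begin{proof}
The first statement is clear for sign changes, so we may assume that the linear
part is inner. For $f\in\m$ the derivation $\{f,\cdot\}$ can be exponentiated
on each finite-dimensional Poisson algebra $\Pc_N/\m^k$. The exponential fixes
the images of Casimir elements and preserves the image of $I$. Since
$\bigcap_k(I+\m^k)=I$, it suffices to show that for every $k$ the map $\phi$
agrees modulo $\m^k$ with a product of such exponentials.

For $k=2$ this is the assumption on the linear part. Suppose that $k\geqslant2$
and that, after composition with exponentials, $\phi(a)\equiv a+D(a)$ modulo
$\m^{k+1}$ for linear forms $a$, where $D:\g\to S^k\g$. Since $\phi$ preserves
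the bracket, $D$ is a $1$-cocycle. By Whitehead's lemma it is the coboundary of
an element $f\in S^k\g$, and one more exponential removes it.
\end{proof}

\begin{lem}\label{lem:origin}
Every automorphism of $\Pc_N$ fixes the origin.
\end{lem}

\begin{proof}
Consider the points at which all brackets vanish. At such a point the three
variables of any triangle satisfy $xy=2z$, $yz=2x$, $zx=2y$. So they are all
zero, or are all $\pm2$ with product $8$. Hence any such point other than the
origin has the form $a_{ij}=2\ve_i\ve_j$. The Casimir element $\det Q$ vanishes
there and equals $2^N$ at the origin. The sign change
$(-1,-1,1,\dots,1)$ moves each of the points $a_{ij}=2\ve_i\ve_j$, and it fixes
all Casimir elements by Lemma~\ref{lem:formal}. Thus the origin is the only
zero of the bracket which the Casimir elements separate from all other zeros.
\end{proof}

By a {\it degree function\/} on a commutative domain over $\CC$ we mean the
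negative of a valuation trivial on $\CC$. So $w(fg)=w(f)+w(g)$ and
$w(f+g)\leqslant\max(w(f),w(g))$.

\begin{lem}\label{lem:polygon}
Let $w$ be a degree function, let $b_{ij}=b_{ji}$ be nonzero elements indexed
by the chords, and put $w_{ij}=w(b_{ij})$.

{\rm(i)} If $w_{jk}<w_{ij}+w_{ik}$ for all distinct $i,j,k$, then
$w(c(b))=\sum_{i=1}^N w_{i,i+1}$.

{\rm(ii)} Let $w$ be real-valued. If $w_{ij}\geqslant1$, $w_{i,i+1}=1$ and
$w(\Pf_{ijkl}(b))\leqslant2$ for all indices, then all $w_{ij}$ equal $1$.
\end{lem}

\begin{proof}
(i) Adding a vertex to a polygon in \eqref{cas} strictly increases the degree
of the corresponding term. So the term with $r=N$ dominates all others.

(ii) For $i+2\leqslant j\leqslant i+N-2$ the Pfaffian $\Pf_{i,i+1,j,j+1}$ gives
\[
w_{ij}+w_{i+1,j+1}\leqslant\max(2,\ w_{i,j+1}+w_{i+1,j}).
\]
If $w_{ij}>w_{i+1,j}$, the left hand side exceeds $2$, and so
$w_{i,j+1}>w_{i+1,j+1}$. Suppose that $w_{ij}>1$ for some $i<j$, with $j-i$
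minimal. Then $w_{ij}>1=w_{i+1,j}$. Increasing $j$ step by step, we arrive at
$w_{i,i+N-1}>w_{i+1,i+N-1}\geqslant1$, a contradiction.
\end{proof}

Now we introduce coordinates adapted to $I$. Let $L$ be the algebra of Laurent
polynomials in the $2N-3$ variables $a_{1k}$ ($2\leqslant k\leqslant N$) and
$a_{k,k+1}$ ($2\leqslant k\leqslant N-1$). They correspond to the chords of a
triangulation. For $2\leqslant k$ and $k+2\leqslant l\leqslant N$ put
\[
\xi_{kl}=a_{kl}-a_{1k}a_{1l}\sum_{r=k}^{l-1}\frac{a_{r,r+1}}{a_{1r}a_{1,r+1}}.
\]
Then $\Pc_N\subset L[\xi]$, and each $a_{ij}$ is homogeneous of degree $1$ in
the new variables. The Pl\"ucker relations say that the $\xi_{kl}$ vanish on
$R$. Setting $\xi=0$ identifies $R$ with a subalgebra of $L$.

\begin{prop}\label{prop:descent}
For every $\phi\in\Aut'$ there is $\gamma\in\Gamma_N$ such that $\phi\gamma$
induces the identity on $R$.
\end{prop}

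\begin{proof}
Order the monomials of $L$ by total degree and then lexicographically. Let
$v(f)$ be the exponent of the leading monomial of $f$; this is a degree
function. The chords of the triangulation do not cross. Hence \eqref{br} shows
that for nonzero $f,g\in R$,
\begin{equation}\label{lead}
\{f,g\}=\omega\big(v(f),v(g)\big)\,fg+\text{terms with exponents below }v(fg).
\end{equation}
Only finitely many values of $v$ occur on the elements of $R$ of bounded
degree. So we can replace $\phi$ by an element of $\phi\Gamma_N$ for which
$\sum v(b_{ij})$ is minimal. Here the sum is over all chords and
$b_{ij}\in R$ is the image of $\phi(a_{ij})$. The $b_{ij}$ are nonconstant,
because $\phi$ induces an automorphism of $R$.

We claim that $v(b_{kl})<v(b_{ik})+v(b_{il})$ for all distinct $i,k,l$. Using
the rotation we may take $i=1$. Let $2\leqslant k<l\leqslant N$ and put
$\omega_{kl}=\omega(v(b_{1k}),v(b_{1l}))$. By \eqref{br} and \eqref{lead},
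\[
\frac{b_{kl}}{b_{1k}b_{1l}}=r_{kl}+y_{kl},\qquad
r_{kl}=\frac{1-\omega_{kl}}2,\qquad v(y_{kl})<0.
\]
Comparing the leading terms in \eqref{pserre} with $x=b_{1k}$ and $z=b_{1l}$
gives $\omega_{kl}^2=1$. So $r_{kl}\in\{0,1\}$. The Pl\"ucker relations give
$r_{kl}=r_{k,k+1}+\dots+r_{l-1,l}$.

Suppose that some $r_{kl}$ is nonzero. Then $r_{p,p+1}=1$ for some $p$, and
hence $r_{kl}=1$ whenever $2\leqslant k\leqslant p<l$. Replace $\phi$ by
$\phi\be_1\cdots\be_{p-1}$. By \eqref{gram} and \eqref{fold}, up to order and
signs, the effect is to replace precisely these $b_{kl}$ by
$b_{kl}-b_{1k}b_{1l}$. Each replacement lowers $v$, contrary to minimality.
This proves the claim.

Since $\phi(c)=c$, Lemma~\ref{lem:polygon}(i) gives
$\sum_iv(b_{i,i+1})=\sum_iv(a_{i,i+1})$. Thus $\sum_i\deg b_{i,i+1}=N$, and so
each $b_{i,i+1}$ has degree $1$. By Lemma~\ref{lem:polygon}(ii) all $b_{ij}$
have degree $1$. They are linear forms, as the origin is fixed. The top degree
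part of the equation $\phi(c)=c$ now reads
$\prod_ib_{i,i+1}=\prod_ia_{i,i+1}$ in $R$. The polynomials $u_iv_j-u_jv_i$ are
irreducible, so
\[
b_{i,i+1}=\mu_i\,a_{\pi(i),\pi(i)+1}
\]
for some permutation $\pi$ and $\mu_i\in\CC^\times$. The quadratic part of
$\{a_{j,j+1},a_{i,i+1}\}$ equals $a_{j,j+1}a_{i,i+1}$ only when $j=i+1$. Hence
$\pi(i+1)=\pi(i)+1$ for all $i$, and \eqref{pserre} gives $\mu_i^2=1$. After
composing with a power of the rotation and a sign change, $\phi$ fixes the
Poisson generators $a_{12},\dots,a_{N-1,N}$ of $R$.
\end{proof}

It remains to recover an automorphism from its action on $R$. For real
$t\geqslant0$ give the variables of $L$ the weight $1$ and the $\xi_{kl}$ the
weight $1-t$. Let $w_t(f)$ be the largest weight of a monomial of
$f\in L[\xi]$. This is a degree function which depends continuously on $t$. On
$\Pc_N$ the function $w_0$ is the usual degree. For all $t$ we have
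\begin{equation}\label{wt}
w_t(a_{ij})=1,\qquad w_t(\Pf_{ijkl})\leqslant 2-t.
\end{equation}

\begin{lem}\label{lem:aniso}
Let $N\geqslant4$ and let $t>0$ be irrational. If an automorphism $\phi$
satisfies $w_t(\phi(a_{ij})-a_{ij})<1$ for all chords, then
\[
w_t(\phi(C))=N-4+2\max w_t\big(\phi(\Pf_{ijkl})\big).
\]
\end{lem}

\begin{proof}
Let $\Oc=\{f:w_t(f)\leqslant0\}$ be the valuation ring in the fraction field of
$\Pc_N$, and let $\kappa$ be its residue field. Write $\bar a_{ij}$ for the
residue of $a_{ij}/a_{12}$. As $t$ is irrational, $\kappa$ is a field of
rational functions over $\CC$. Its independent variables are the $\bar a_{ij}$
for the chords of the triangulation other than $12$, and the residues of the
ratios $\xi_{kl}/\xi_{24}$ other than $1$.

The matrices $H'=\phi(H)/a_{12}$ and $Q'=\phi(Q)/a_{12}$ have entries in $\Oc$.
Their residues $\bar H$ and $\bar Q$ are skew-symmetric and symmetric,
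respectively. Both have zero diagonal and the entries $\bar a_{ij}$ above it.
By \eqref{wt} the $\bar a_{ij}$ satisfy the Pl\"ucker relations. So $\bar H$
has rank $2$, and its kernel has the basis
\[
\eta_k=\bar a_{k,k+1}e_1-\bar a_{1,k+1}e_k+\bar a_{1k}e_{k+1},
\qquad k=2,\dots,N-1.
\]
For $j>k$ we have $\bar Q(\eta_k,e_j)=\bar H(\eta_k,e_j)=0$. Also
$\bar Q(\eta_k,e_1)=-\bar H(\eta_k,e_1)=0$ and
$\bar Q(\eta_k,e_k)=2\bar a_{1k}\bar a_{k,k+1}$. Hence the $\eta_k$ are
pairwise orthogonal for $\bar Q$, and
\[
g_k:=\bar Q(\eta_k,\eta_k)=-2\,\bar a_{1k}\,\bar a_{1,k+1}\,\bar a_{k,k+1}.
\]

Since $H'_{12}$ is a unit, $\Oc^N=\Oc e_1\oplus\Oc e_2\oplus M$, where $M$ is
the orthogonal complement of $e_1,e_2$ for $H'$. The residue of $M$ is
$\ker\bar H$, so the $\eta_k$ lift to a basis of $M$. The restriction of $H'$
to $M$ is nonzero, because $\phi(H)$ has rank greater than $2$. Write its
matrix as $\varpi\Xi$, where $w_t(\varpi)<0$ and $\Xi$ is a matrix over $\Oc$
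with nonzero residue $\zeta$. The ideal of $\Oc$ generated by the $4\times4$
Pfaffians of $H'$ does not depend on the basis, and so equals $\varpi\Oc$. Thus
\begin{equation}\label{maxpf}
\max w_t\big(\phi(\Pf_{ijkl})\big)=2+w_t(\varpi).
\end{equation}

Write the matrix $\mu\varpi Q'+H'$ in the new basis and divide its last $N-2$
rows by $\varpi$. The residue of the result is block triangular, with
determinant $\det(\mu\,{\rm diag}(g_k)+\zeta)$. Take the coefficient of
$\mu^{N-4}$. We find that, up to a unit, $\varpi^{-2}a_{12}^{-N}\phi(C)$ is an
element of $\Oc$ with the residue
\begin{equation}\label{form}
g_2\cdots g_{N-1}\sum_{k<l}\frac{\zeta_{kl}^2}{g_kg_l}.
\end{equation}
Each $g_k$ is a monomial. It contains the variable $\bar a_{k,k+1}$ to the
first power, and no other $g_l$ contains this variable. Therefore the
lexicographic leading exponents of the nonzero terms of the sum are pairwise
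distinct modulo $2$, and \eqref{form} is nonzero. So
$w_t(\phi(C))=N+2w_t(\varpi)$. Together with \eqref{maxpf} this proves the
lemma.
\end{proof}

\begin{remark}
The restriction of $\bar Q$ to $\ker\bar H$ is a version of the Maslov form of
$N$ lines in a symplectic plane; cf.\ Thomas~\cite{th}.
\end{remark}

\begin{prop}\label{prop:rigid}
If $\phi\in\Aut'$ induces the identity on $R$, then $\phi$ is the identity.
\end{prop}

\begin{proof}
We may assume $N\geqslant4$. Put $b_{ij}=\phi(a_{ij})$. Every monomial of
$b_{ij}-a_{ij}$ in $L[\xi]$ contains some $\xi_{kl}$. Hence
$w_t(b_{ij})\geqslant1$ for all $t$, with equality for large $t$. Let
$t_0\geqslant0$ be the least value of $t$ for which all $w_t(b_{ij})$ equal
$1$. For $t>t_0$ we have $w_t(b_{ij}-a_{ij})<1$.

Apply Lemma~\ref{lem:aniso} to $\phi$ and to the identity. Since $\phi(C)=C$,
we get from \eqref{wt} that $w_t(\Pf_{ijkl}(b))\leqslant2-t$ for irrational
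$t>t_0$. By continuity this also holds for $t=t_0$.

Suppose that $t_0>0$. For $t$ slightly smaller than $t_0$ we still have
\[
1\leqslant w_t(b_{ij})<2,\qquad w_t(\Pf_{ijkl}(b))<2.
\]
Lemma~\ref{lem:polygon}(i), applied to the $b_{ij}$ and to the $a_{ij}$, gives
\[
\sum_iw_t(b_{i,i+1})=w_t(\phi(c))=w_t(c)=N.
\]
So $w_t(b_{i,i+1})=1$ for all $i$. By Lemma~\ref{lem:polygon}(ii) all
$w_t(b_{ij})$ equal $1$, which contradicts the choice of $t_0$.

Thus $t_0=0$, and $b_{ij}-a_{ij}$ is an element of $I$ of degree at most $1$.
It is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pois}]
Propositions~\ref{prop:descent} and \ref{prop:rigid} give $\Aut'=\Gamma_N$. If
$N\ne8$, every automorphism of $\oa_N$ is a conjugation by an orthogonal
matrix, and Lemma~\ref{lem:origin} completes the proof.

For $N=8$ we have to exclude triality. Let $\theta$ be the linear part of an
automorphism. It normalizes the group $K$ of those linear parts which are
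inner. Since $\Aut'=\Gamma_8$, the group $K$ consists of the signed permutation
matrices of determinant $1$, taken modulo $\pm1$. The diagonal matrices form a
normal $2$-subgroup $K_0$ with quotient $\Sym_8$. So $K_0$ is the largest
normal $2$-subgroup of $K$, and $\theta$ normalizes it.

The fixed subalgebra of a nontrivial element of $K_0$ is either
$\oa_4\oplus\oa_4$ or $\oa_2\oplus\oa_6$. The centers of the latter subalgebras
are exactly the lines $\CC a_{ij}$. Hence $\theta(a_{12})$ is proportional to
some $a_{ij}$, and is not invertible in the vector representation. If $\theta$
did not come from $O_8(\CC)$, its composition with the vector representation
would be a half-spin representation. But there $a_{12}$ is invertible. So every
automorphism belongs to $\Aut'$.
\end{proof}

\section{Automorphisms of the algebra $\U'_q(\oa_N)$}

We begin with two facts about the form $\omega$. Put $(ii)=0$ in $\Lambda$ and
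$\theta_l=(0l)-(1l)$ for $1\leqslant l\leqslant N$. For
$2\leqslant r\leqslant N-1$ the definition of $\omega$ gives
\begin{equation}\label{pair}
\begin{gathered}
\omega(\theta_l,0r)=\begin{cases}\phantom{-}1&l\leqslant r,\\-1&l>r,\end{cases}
\qquad
\omega(\theta_l,1r)=\begin{cases}\phantom{-}1&l\geqslant r,\\-1&l<r,\end{cases}\\
\omega(\theta_l,01)=\begin{cases}-2&1<l<N,\\\phantom{-}0&l=1,N,\end{cases}
\end{gathered}
\end{equation}
and $\theta_l$ is orthogonal to the chords which avoid $0$ and $1$. It follows
that $\omega(\theta_l-\theta_{l+1},m)=2(m_{0l}-m_{1,l+1})$ for $m\in\Lambda$
and $1\leqslant l\leqslant N-1$. Since $\omega$ is invariant under rotation,
\begin{equation}\label{kernel}
\omega(m,\cdot)=0\quad\Longrightarrow\quad m_{ij}=m_{i+1,j+1}
\ \text{ for all chords}.
\end{equation}

Fix real {\it weights\/} $d_{ij}$ of the chords, linearly independent over
$\QQ$, such that
\begin{equation}\label{weights}
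1<d_{ij}<2,\qquad d_{ik}+d_{jl}>d_{ij}+d_{kl}
\end{equation}
for $i,j,k,l$ in cyclic order. For instance, add $1$ to the lengths of the
chords of a small regular polygon and perturb. Extend $d$ linearly to
$\Lambda$. Let $\Tc$ be the algebra of complex Laurent polynomials in variables
$z_\al$ indexed by the chords, with the bracket
$\{z^m,z^{m'}\}=\omega(m,m')z^{m+m'}$. The monomial $z^m$ has weight $d(m)$.

\begin{prop}\label{prop:chart}
There is a homomorphism of Poisson algebras $\rho:\Pc_N\to\Tc$ such that each
$\rho(a_\al)-z_\al-z_\al^{-1}$ is a sum of monomials with weights strictly
between $-d_\al$ and $d_\al$.
\end{prop}

This is a form of the coordinates of \cite{cs,so}. A direct proof is given in
the Appendix.

\begin{cor}\label{cor:nopair}
If $y,b\in\Pc_N$ satisfy $\{y,b\}=\lambda\,yb$ with $\lambda\in\CC^\times$,
then $yb=0$.
\end{cor}

\begin{proof}
We use the theorem of Duistermaat and van der Kallen~\cite{dk}: if all positive
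powers of a complex Laurent polynomial have zero constant term, then the convex
hull of its exponents does not contain $0$. Any bracket in $\Tc$ has zero
constant term, and $\{y^k,b^k\}=k^2\lambda(yb)^k$. So the theorem applies to
$\rho(yb)$. On the other hand, suppose that $yb\ne0$ and let $a^m$ be its
monomial of largest weight. By Proposition~\ref{prop:chart}, both $z^m$ and
$z^{-m}$ occur in $\rho(yb)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:quant}
Let $N\geqslant3$ and let $q\in\FF$ be transcendental over $\QQ$. The sign
changes and the action \eqref{braid} define an isomorphism
\[
E\rtimes\big(B_N/Z(B_N)\big)\ \cong\ {\rm Aut}_{\FF}\,\U'_q(\oa_N).
\]
\end{thm}

\begin{proof}
An automorphism and its inverse are defined over a finitely generated extension
of $\QQ(q)$. Such a field embeds in $\CC((h))$ with $q\mapsto1+h^e$ for some
$e\geqslant1$, since the field of Puiseux series is algebraically closed. The
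braid automorphisms and sign changes are defined over $\QQ(q)$. So it suffices
to treat the case $\FF=\CC((h))$, $q=1+h^e$.

Let $\U$ be the $\CC[[h]]$-span of the ordered monomials. It is a subalgebra
closed under the operation $\{f,g\}=[f,g]/(1-q)$, and $\U/h\U=\Pc_N$. We shall
show that every automorphism preserves $\U$, and that the resulting
homomorphism to $\Aut\Pc_N$ is injective. This will prove the theorem. Indeed,
by Theorem~\ref{thm:pois} the subgroup generated by $E$ and the $\be_i$ already
maps onto $\Aut\Pc_N$, whose structure is given by Theorem~\ref{thm:faith}.

Suppose first that $\phi(s_\al)\notin\U$ for an automorphism $\phi$ and a chord
$\al$. Choose a chord $\al'$ having exactly one vertex in common with $\al$.
Write $\phi(s_\al)=h^{-k}\tilde y$ and $\phi(s_{\al'})=h^{l}\tilde z$, where
$k>0$ and the elements $\tilde y,\tilde z\in\U$ have nonzero images
$y,z\in\Pc_N$. The lowest power of $h$ in \eqref{serre} gives
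$\{y,\{y,z\}\}=y^2z$. Hence the elements $b_\pm=yz\pm\{y,z\}$ satisfy
$\{y,b_\pm\}=\pm yb_\pm$. By Corollary~\ref{cor:nopair} both are zero, so
$yz=0$. This contradiction shows that all automorphisms preserve $\U$.

Now let $\phi$ induce the identity on $\Pc_N$. The elements
$\phi^{\pm1}(s_\al)-s_\al$ are sums of terms $f_ms^m$ with $f_m\in h\CC[[h]]$.
We claim that $d(m)\leqslant d_\al$ for all nonzero terms. If not, the maximum
$\si$ of the ratios $(d(m)-d_\al)/\ord f_m$, taken over all these terms and all
$\al$, is positive. Filter $\U$ by giving $f\,s^m$ the degree
$d(m)-\si\,\ord f$.

By \eqref{rel} and \eqref{weights} we have
$s_\al s_{\al'}=q^{-\omega(\al,\al')}s_{\al'}s_\al$ modulo monomials of smaller
weight. Hence the associated graded algebra is the commutative polynomial
algebra $\CC[h][a_\al]$, with the $\CC[h]$-bilinear bracket
\[
\{a^m,a^{m'}\}=\omega(m,m')\,a^{m+m'}.
\]
By the choice of $\si$, the maps $\phi^{\pm1}$ preserve the filtration. They
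induce mutually inverse $\CC[h]$-linear Poisson automorphisms $\psi^{\pm1}$,
which are the identity modulo $h$ and differ from the identity.

The polynomial $f=\psi(a_\al)$ is irreducible and divides all its brackets,
because $a_\al$ has these properties. We have
$\{f,a_{\al'}\}=a_{\al'}D_{\al'}f$, where $D_{\al'}$ multiplies $h^na^m$ by
$\omega(m,\al')$. So either $f$ is proportional to $a_{\al'}$, or $f$ divides
$D_{\al'}f$. In both cases $f$ is an eigenvector of $D_{\al'}$. As $f$ contains
the monomial $a_\al$, every monomial $h^na^m$ of $f$ satisfies
$\omega(m-\al,\cdot)=0$. The rotation moves every chord, so \eqref{kernel}
gives $m_\al-1\geqslant0$. Thus $a_\al$ divides $f$, and $f=a_\al$ by
irreducibility. Hence $\psi$ is the identity, a contradiction. This proves the
claim.

By the claim and \eqref{weights}, each $\phi(s_\al)$ is a linear combination of
$1$ and the generators. Suppose that $\phi$ is not the identity, and let $h^k$
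be the highest power of $h$ which divides $\phi-1$. Then $(\phi-1)/h^k$ induces
a nonzero derivation $D$ of $\Pc_N$. It is also a derivation of the bracket,
and it preserves the polynomials of degree at most $1$. The maps
$\exp(\lambda D)$, $\lambda\in\CC$, form an uncountable group of automorphisms
of $\Pc_N$. This contradicts Theorem~\ref{thm:pois}, since $\Gamma_N$ is
countable.
\end{proof}

\begin{remark}
The transcendence of $q$ is used to specialize an automorphism at $q=1$. We
expect Theorem~\ref{thm:quant} to hold whenever $q$ is not a root of unity, but
our argument does not prove this for algebraic $q$.
\end{remark}

\section*{Appendix}
\setcounter{section}{5}
\setcounter{equation}{0}

We prove Proposition~\ref{prop:chart}. Put $z_{kk}=1$ and $d_{kk}=0$, with
indices modulo $N$ as before. For integers $i<j<i+N$ consider the lattice paths
from $(j,j)$ to $(i,i+N)$ made of left and up steps. A left step
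$(k+1,l)\to(k,l)$ carries the factor $z_{kl}/z_{k+1,l}$, and an up step
$(k,l)\to(k,l+1)$ carries the factor $1$. Let $Z_{ij}$ be the sum, over all
paths, of the products of these factors.

After cancellations, a path contributes $z_{kl}$ for each corner $(k,l)$ where
it turns up, and $z_{kl}^{-1}$ for each corner where it turns left. The map
$(k,l)\mapsto(l,k+N)$, followed by reversal of the path, preserves the types of
the corners. Hence $Z_{ij}=Z_{j,i+N}$, so that $Z_{ij}$ depends only on the
chord. Define an algebra homomorphism by $\rho(a_{ij})=Z_{ij}$.

By \eqref{weights}, the weight $d_{kl}-d_{k+1,l}$ of a left step is strictly
decreasing in $l$ for $k+1\leqslant l\leqslant k+N$. So the largest weight in
$Z_{ij}$ is attained only when all left steps are at height $j$, and the
smallest only when they are all at height $i+N$. These two paths contribute
$z_{ij}$ and $z_{ij}^{-1}$, as required.

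The elements $g\in\Pc_N$ such that $\rho\{g,f\}=\{\rho g,\rho f\}$ for all $f$
form a Poisson subalgebra. By rotational symmetry it is enough to show that
this subalgebra contains $a_{01}$. Put
\[
y_l=z_{0l}/z_{1l},\qquad \si_r=y_1+\dots+y_r,\qquad x=Z_{01}=\si_N,\qquad
D=\{x,\cdot\}.
\]
Note that $y_N=y_1^{-1}$. For $2\leqslant r\leqslant N-1$ write $u_r=z_{0r}$
and $v_r=z_{1r}$. By \eqref{pair}, the derivation $D$ kills the variables
$z_{kl}$ with $k,l\ne0,1$, while
\begin{equation}\label{uv}
Du_r=(2\si_r-x)u_r,\qquad Dv_r=(x-2\si_{r-1})v_r
\end{equation}
and $Dy_1=-2y_1(x-y_1-y_1^{-1})$. It follows that
$Dy_r=2(\si_r-\si_{r-1})(\si_r+\si_{r-1}-x)$. By induction,
\begin{equation}\label{ric}
D\si_r=2(\si_r^2-x\si_r+1),\qquad 1\leqslant r\leqslant N-1.
\end{equation}

Let $2\leqslant i<j\leqslant N-1$. We must show that $DZ_{ij}=0$. Use the paths
for $Z_{j-N,i}=Z_{ij}$, whose heights lie between $i$ and $j$. Fix the heights
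of all left steps except the one from abscissa $1$ to $0$, and sum over the
height of this step. Let $k$ and $l$ be the heights of the preceding and the
following left step. The sum is a monomial killed by $D$, multiplied by
$v_k(\si_l-\si_{k-1})/u_l$. By \eqref{uv} and \eqref{ric}, the logarithmic
derivative of the last expression is
\[
(x-2\si_{k-1})+2(\si_l+\si_{k-1}-x)-(2\si_l-x)=0.
\]

Finally, let $2\leqslant j\leqslant N-1$. In view of \eqref{side}, we must show
that the pair $(f,g)=(Z_{0j},Z_{1j})$ satisfies
\begin{equation}\label{lin}
Df=xf-2g,\qquad Dg=2f-xg.
\end{equation}
The paths for both elements start at $(j,j)$. Group them by their initial part,
up to and including the step which leaves the region
$\{(k,l):k\geqslant2,\ l\leqslant N-1\}$, and sum over the continuations. Apart
from a common monomial killed by $D$, the contribution to $(f,g)$ is
\[
\big(v_l(x-\si_{l-1}),\ v_l\big)\qquad\text{or}\qquad
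\big(1/u_k,\ \si_k/u_k\big),
\]
according as this step is $(2,l)\to(1,l)$ or $(k,N-1)\to(k,N)$. Both pairs
satisfy \eqref{lin} by \eqref{uv} and \eqref{ric}. This completes the proof.

\end{document}
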